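# The Second-Order Term for Approximate Sufficient Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximate sufficient statistic is a summary of $n$ independent samples from which their joint law can be regenerated up to an error $\delta$. Hayashi and Tan showed that, for a family with $d$ parameters, the shortest such summary has length $\frac d2\log n+o(\log n)$. For blind encoders and small errors in relative entropy, their result requires an exponential family. We remove this requirement and determine the next term. For blind and visible encoders, for variational distance and relative entropy, and for every nontrivial $\delta$, the minimum length is $\frac d2\log n+\log\kappa(\delta)+o(1)$. The constant is given by a variational formula involving only the prior, the Fisher information and the Gaussian location family. Unlike the first-order term, it distinguishes the two kinds of encoder. As $\delta\to0$, $\kappa(\delta)$ has order $(\log\frac1\delta)^{d/2}$ for visible codes. For blind codes it has order $\delta^{-d/2}$ under variational distance and $\delta^{-d/4}$ under relative entropy.

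## I. Introduction

Let $X^n$ be an i.i.d. sample from $P_z$, where $z\in\mathbb R^d$ is unknown. A statistic is sufficient if a sample with law $P_z^n$ can be generated from it without knowing $z$. For coin tosses the number of heads is sufficient, and it takes $n+1$ values. Outside exponential families there is usually no comparable reduction.

Hayashi and Tan [1] asked how many values are needed if the regenerated law may differ from $P_z^n$ by $\delta$, on average over a prior. Their encoder is either *blind*, seeing only $X^n$, or *visible*, seeing $z$. The error is measured by variational distance or by relative entropy. In all four cases they obtained the answer $n^{d/2+o(1)}$, with one restriction: for blind codes under relative entropy they needed either $\delta\ge d/2$ or an exponential family. They asked whether this restriction can be removed. They also asked whether the second-order term of the code length is a constant, and how it depends on $\delta$. This paper answers both questions.

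### A. Related Work

Later work on this problem has mostly been quantum. Yang, Bai, Chiribella and Hayashi [2] obtained the first-order term for families of quantum states, by combining a preliminary estimate with local asymptotic normality. Hayden, Maloney, Wang and Yang [3] found the additive constant, at vanishing error, for states with known spectrum and unknown eigenbasis. Classical families behave differently, since we show that no finite constant suffices at vanishing error.

A recent preprint [4, Thm. 18] studies, in a fixed Gaussian model, the memory needed to reproduce one measurement from another. It finds that the growth in the inverse error drops from a logarithm to a double logarithm when the first measurement has surplus precision, using discrete Gaussian mixtures. Our Theorem 2 shows a similar contrast in a different regime, where the family is general and $n\to\infty$ first. Ma, Wu and Yang [5] determined the order of the number of components needed to approximate a Gaussian mixture. Their converse is a rank argument for trigonometric moments, and our converse for visible Gaussian codes is of the same kind.

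Several of our tools are classical. Approximation by local Gaussian experiments, patched together by a preliminary estimator, is due to Le Cam [6]. Optimizing a local density of codewords is the method of high-resolution quantization [7], [8]. Our blind Gaussian code uses linear interpolation, as in Carter's deficiency bounds [9] and in dual quantization [10]. Our visible Gaussian code uses the convolution property of lattice Gaussians [11].

### B. Main Contributions and Techniques

Theorem 1 shows that the minimum memory size divided by $n^{d/2}$ converges, and identifies the limit. In particular, the rate is $d/2$ over the whole range of errors in all four cases. We assume nothing about the maximum likelihood estimator, and we do not assume an exponential family. Theorem 2 gives the order of the limit as $\delta\to0$ in all four cases, with exact constants in three of them when $d=1$.

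The main difficulty is that Le Cam's approximation holds in variational distance, while relative entropy is sensitive to rare events. We delete from each codeword the part on which likelihood ratios are poorly controlled. The encoder compensates by rejecting that codeword with the corresponding probability and using a sparse backup code. The converse uses the same backup code to split an arbitrary code into local ones.

Section II formulates the problem, Section III states the results and Section IV gives examples. Section V contains the reduction to the Gaussian family. Sections VI and VII prove the direct and converse parts, and Section VIII lists what remains open.

## II. Problem Formulation

Let $\{P_z\}_{z\in\mathcal Z}$ be a family of distributions on a standard Borel space $\mathcal X$, with jointly measurable densities $p_z$. The set $\mathcal Z\subset\mathbb R^d$ is Borel, and the prior $\mu$ on it has a Lebesgue density $m$.

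Logarithms are natural. We write $\phi_\theta$ for the Gaussian law with mean $\theta$ and identity covariance, and also for its density. We put $\phi=\phi_0$ and let $N\sim\phi$. The unit ball has volume $\omega_d$. The total mass of a measure $Q$ is $|Q|$. For a kernel $T$, the joint law of input and output is $P\times T$, and the output law is $TP$. Code sizes are always rounded down to integers.

### A. Definitions of Codes

**Definition 1** ([1]). A *code of size $M$* consists of probability measures $Q_1,\dots,Q_M$ on $\mathcal X^n$, called codewords, and measurable weights $u_y(z)\ge0$ with $\sum_yu_y(z)=1$. Its *reconstruction* is $\hat P_z=\sum_yu_y(z)Q_y$. In a *visible* code the weights are arbitrary. In a *blind* code $u_y(z)=\int f_y\,dP_z^n$, where $f_y\ge0$ and $\sum_yf_y=1$.

### B. Error Criteria and Minimum Sizes

The two criteria, indexed by $i=1,2$, are
$$\int\|\hat P_z-P_z^n\|_1\,\mu(dz)\qquad\text{and}\qquad\int D(\hat P_z\|P_z^n)\,\mu(dz).$$
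Their largest possible values are $\delta^*=2$ and $\delta^*=\infty$. Let $\varepsilon_n(M)$ be the infimum of the error over codes of size at most $M$. Size zero is given error $\delta^*$. Put
$$M_n(\delta)=\min\{M:\varepsilon_n(M)\le\delta\}.$$
As in [1], the rate $R(\delta)$ is the infimum of $\limsup_n\log(\text{size})/\log n$ over code sequences whose errors have limit superior at most $\delta$.

All these quantities depend on the criterion and on whether codes are blind or visible. When necessary we show this by a superscript $(i)$ and a subscript $\mathrm b$ or $\mathrm v$.

### C. Two Gaussian Problems

For an integer $L$, let $\square_L=[0,L)^d$. In the *cube problem*, $\theta$ is uniform on $\square_L$ and there is one observation $X\sim\phi_\theta$. Let $g_L(M)$ be the optimal error at size $M$, and define
$$g(\rho)=\liminf_{L\to\infty}g_L(\rho L^d),\qquad\rho>0. \tag{1}$$
Thus $g(\rho)$ is the error attainable with $\rho$ codewords per unit volume. We will see that the limit exists and is convex.

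In the *array problem* there are countably many copies of the cube, called cells. The parameter is $(c,\theta)$ and the observation is $(c,X)$, with law $\phi_{c,\theta}$. Given weights $\alpha=(\alpha_c)$, the error of a code is $\sum_c\alpha_c\epsilon_c$, where $\epsilon_c$ is its average variational error on cell $c$. Let $G_L(\alpha,M)$ be the optimal error at size $M$. A codeword may put mass on several cells.

## III. Assumptions and Main Results

Let $s_z=\sqrt{p_z}\in L^2$. We use one assumption for each criterion.

**(A)** The map $z\mapsto P_z$ is one-to-one. For $\mu$-almost every $z$, the point $z$ is interior to $\mathcal Z$, the map $z\mapsto s_z$ is differentiable there, and the Fisher information $J_z=4\int\dot s_z\dot s_z^{\mathsf T}$ is nonsingular.

**(B)** Assumption (A) holds and $\mathcal Z$ is bounded. There are a constant $C_0$ and a $\mu$-integrable function $B\ge1$ such that, for all $z,z'\in\mathcal Z$,
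$$C_0^{-1}|z-z'|\le\|s_z-s_{z'}\|_2\le C_0|z-z'|,\qquad D(P_{z'}\|P_z)\le B(z)|z-z'|^2. \tag{2}$$

The bounds (2) take the place of the quadratic expansion of relative entropy assumed in [1]. Section IV shows that a purely local assumption cannot suffice.

Define
$$\zeta(z)=\frac{\sqrt{\det J_z}}{m(z)},\qquad V=\int\zeta\,d\mu,\qquad\|\zeta\|_p=\Big(\int\zeta^p\,d\mu\Big)^{1/p}.$$
Here $V$ is the Fisher volume of $\{m>0\}$, which is finite under (B). For the Jeffreys prior, $\zeta\equiv V$. For a nonincreasing function $h$, let
$$F_h(r)=\inf\Big\{\int h(\rho(z))\,\mu(dz):\ \rho>0,\ \int\rho\,\zeta\,d\mu\le r\Big\}. \tag{3}$$
Finally, let $w$ on $(0,\infty)$ be the decreasing rearrangement of $1/\zeta$ with respect to the measure $\zeta\,d\mu$. Then $\int w=1$. For $\tau>0$ and $c\ge1$, put $\alpha^\tau_c=\int_{(c-1)\tau}^{c\tau}w$.

**Theorem 1.** *Assume (A) for variational distance and (B) for relative entropy. The following hold for blind codes and for visible codes.*

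*(a) The limit $E(r)=\lim_n\varepsilon_n(rn^{d/2})$ exists for every $r>0$. Under relative entropy,*
$$E(r)=F_g(r). \tag{4}$$
*Under variational distance,*
$$E(r)=\lim_{L\to\infty}\ \inf_{\tau>0}G_L(\alpha^\tau,rL^d/\tau), \tag{5}$$
*and $\frac13F_g\le E\le F_g$. For the Jeffreys prior, $E(r)=g(r/V)$ under both criteria.*

*(b) The function $E$ is a convex decreasing bijection from $(0,\infty)$ onto $(0,\delta^*)$. With $\kappa=E^{-1}$,*
$$\log M_n(\delta)=\frac d2\log n+\log\kappa(\delta)+o(1)\qquad\text{for all }\delta\in(0,\delta^*). \tag{6}$$

*(c) For any sizes $M_n$, the error $\varepsilon_n(M_n)$ tends to $0$ if and only if $M_n/n^{d/2}\to\infty$. It tends to $\delta^*$ if and only if $M_n/n^{d/2}\to0$. In particular, $R(\delta)=d/2$ for all $\delta\in[0,\delta^*)$.*

To describe $\kappa$, let $\Delta_d$ be the largest density of a lattice sphere packing in $\mathbb R^d$, so that $\Delta_1=1$. Let
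$$\mathsf Z_d=\lim_{M\to\infty}M^{2/d}\min_{\#\Gamma\le M}\int_{[0,1]^d}\operatorname{dist}(x,\Gamma)^2\,dx$$
be Zador's constant. This limit exists and is positive and finite [8, Thm. 6.2].

**Theorem 2.** *Make the assumptions of Theorem 1, and let $i\in\{1,2\}$.*

*(a) If $V<\infty$, then as $\delta\to0$ every limit point of*
$$\kappa^{(i)}_{\mathrm v}(\delta)\Big/\bigg[\frac{V}{\Gamma(1+d/2)}\Big(\frac{\log\delta^{-1/i}}{2\pi}\Big)^{d/2}\bigg]$$
*lies in $[1,1/\Delta_d]$. For $d=1$ the ratio therefore tends to $1$.*

*(b) Let $p=2i/(d+2i)$ and suppose $\|\zeta\|_p<\infty$. As $\delta\to0$, every limit point of*
$$\kappa^{(i)}_{\mathrm b}(\delta)\big/\big[\|\zeta\|_p\,\delta^{-d/(2i)}\big]$$
*lies between two positive constants that depend only on $d$. For $d=1$ and variational distance, the ratio tends to $(8\pi e)^{-1/4}$.*

*(c) Under relative entropy, for blind and for visible codes,*
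$$\kappa(\delta)\sim\|\zeta\|_{2/(d+2)}\Big(\frac{\mathsf Z_d}{2\delta}\Big)^{d/2}\qquad\text{as }\delta\to\infty.$$

By part (c), a closed formula for $\kappa$ in all dimensions would also determine Zador's constant.

## IV. Examples and Connection to Exact Sufficient Statistics

### A. Multinomial Distributions

Parametrize the positive distributions $p$ on $k$ letters by the point $\sqrt p/\sum_j\sqrt{p_j}$ of the open simplex. This radial projection is bi-Lipschitz, which gives the first part of (2). The inequality $u\log u-u+1\le C(1+\log_+u)(\sqrt u-1)^2$ gives the second part, with $B=C(1-\log\min_jp_j)$. So (B) holds for every Dirichlet prior, and $V=\pi^{k/2}/\Gamma(k/2)$.

For a coin with the Jeffreys prior, under variational distance, Theorem 2 gives
$$M_n(\delta)\sim\sqrt{2n\log(1/\delta)}\quad\text{(visible)},\qquad M_n(\delta)\sim\frac{\pi}{(8\pi e)^{1/4}}\sqrt{\frac n\delta}\quad\text{(blind)},$$
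where $n\to\infty$ first and then $\delta\to0$. The exact sufficient statistic takes $n+1$ values.

### B. Families That Are Not Exponential

The Cauchy and Laplace location families on a bounded interval satisfy (B) with constant $B$. For them, blind codes of any size $M_n$ with $M_n/\sqrt n\to\infty$ achieve vanishing relative entropy. The corresponding statement in [1] covers only errors $\delta\ge1/2$.

### C. The Need for a Global Assumption

Let $P_z$ be the centered Gaussian with variance $z$, where $z$ is uniform on $(0,1)$. Given a finite code, choose $s>0$ so that every codeword gives probability at least $1/2$ to the event $\{|X_1|>s\text{ or }X_1=0\}$. Under $P_z^n$ this event has probability at most $2e^{-s^2/(2z)}$. By data processing, $D(\hat P_z\|P_z^n)\ge s^2/(4z)-2\log2$, which is not integrable. Thus every code has infinite error, although the family is smooth.

## V. Reduction to the Gaussian Family

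Constants denoted by $C$ may change from line to line. They never depend on $n$, and they depend on $L$ only when written $C_L$.

### A. Tools

We use two results from asymptotic statistics.

*Local asymptotic normality* [12, Thm. 7.2]. Let $z$ be a point as in (A), and put $U_n=(nJ_z)^{-1/2}\sum_j2\dot s_z(X_j)/s_z(X_j)$. Under $P_z^n$, the vector $U_n$ converges in law to $N$. For bounded $h_n$, the log-likelihood ratio of $P^n_{z+(nJ_z)^{-1/2}h_n}$ to $P_z^n$ is $h_n\cdot U_n-|h_n|^2/2+o_P(1)$.

*Estimation* (Le Cam [13], Birgé [14]). If $\mathcal S\subset\mathcal Z$ is bounded and $z\mapsto s_z$ is bi-Lipschitz on $\mathcal S$, there are estimators $\hat z:\mathcal X^n\to\mathcal S$ with
$$P_z^n(\sqrt n\,|\hat z-z|>t)\le Ce^{-t^2/C}\qquad\text{for all }z\in\mathcal S,\ n\ge1,\ t>0. \tag{7}$$
The cited result is stated for models of finite metric dimension in Hellinger distance, which the bi-Lipschitz condition guarantees.

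For a measure $Q$ of mass at most one, we keep the definition $D(Q\|P)=\int\log(dQ/dP)\,dQ$. It still decreases under marginalization. If $P,P',Q_j$ are probability measures, then
$$D(Q'\|P)\le D(Q\|P)+\sqrt{|Q|-|Q'|}\qquad\text{if }Q'\le Q, \tag{8}$$
$$D\Big(Q'+\sum_j\beta_jQ_j\,\Big\|\,P\Big)\le D(Q'\|P)+\beta+\sum_j\beta_jD(Q_j\|P)\qquad\text{if }\beta=\sum_j\beta_j=1-|Q'|, \tag{9}$$
$$\int\log_+\frac{dP'}{dP}\,dP'\le D(P'\|P)+\sqrt{D(P'\|P)}, \tag{10}$$
$$P'(A)\log\frac1{P(A)}\le D(P'\|P)+\log2. \tag{11}$$
Inequality (8) follows from superadditivity of $u\log u$, Jensen's inequality and $-t\log t\le\sqrt t$. Inequality (9) follows from convexity and $-(1-\beta)\log(1-\beta)\le\beta$. For (10), the negative part of the logarithm contributes at most $\frac12\|P-P'\|_1$, and Pinsker's inequality applies. Inequality (11) is data processing.

*The backup code.* Assume (B) and take $\mathcal S=\mathcal Z$ in (7). Given a finite set $\Gamma\subset\mathcal Z$, the backup code stores the point $\tilde z\in\Gamma$ nearest to $\hat z$ and decodes it as $P^n_{\tilde z}$. A visible encoder can use it by simulating $X^n$.

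Suppose $\operatorname{dist}(z,\Gamma)\le\ell/\sqrt n$ with $\ell\ge1$. Then $|\tilde z-z|\le2|\hat z-z|+\ell/\sqrt n$. By (2), (7) and Cauchy–Schwarz, every event $H$ of probability at most $\beta$ satisfies
$$\mathbb E_z\big[1_H\,D(P^n_{\tilde z}\|P^n_z)\big]\le C_1\ell^2B(z)\sqrt\beta, \tag{12}$$
where $C_1$ depends only on the family. To integrate (12) we use that, for $0\le\beta\le1$ and $t>0$,
$$\int_AB\sqrt\beta\,d\mu\le\int_{B>t}B\,d\mu+t\Big(\int_A\beta\,d\mu\Big)^{1/2}. \tag{13}$$
The left side is therefore small whenever $\int_A\beta\,d\mu$ is small.

### B. Gaussian Cells

**Lemma 1.** *Under (A) there are compact sets $\mathcal K$, called regular, with $\mu(\mathcal K)$ arbitrarily close to $1$ and with the following properties. Compact subsets of a regular set are regular.*

*The function $\zeta$ is positive and continuous on $\mathcal K$, and (7) holds with $\mathcal S=\mathcal K$. For each $L$ and all large $n$ there are finitely many disjoint cells $\mathcal C_c=z_c(\square_L)\subset\mathcal Z$, each containing a point $\bar z_c\in\mathcal K$. Here $z_c(\theta)=o_c+n^{-1/2}A_c\theta$, and the norms of $A_c$ and $A_c^{-1}$ are bounded in terms of $\mathcal K$.*

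*Put $\zeta_c=\zeta(\bar z_c)$ and $\alpha_c=L^dn^{-d/2}/\zeta_c$. As $n\to\infty$, uniformly in $c$ and $\theta\in\square_L$:*

*(a) $\mu(\mathcal K\,\triangle\bigcup_c\mathcal C_c)\to0$ and $\|\alpha_c^{-1}\mu|_{\mathcal C_c}-\mathrm{Unif}(\mathcal C_c)\|_1\to0$. Consequently $\sum_c\alpha_c\chi(\bar z_c)\to\int_{\mathcal K}\chi\,d\mu$ for every continuous $\chi$ on $\mathcal K$.*

*(b) There are kernels $T_c$ from $\mathcal X^n$ to $\mathbb R^d$ and $S_c$ in the opposite direction such that, on $\mathcal X^n\times\mathbb R^d$,*
$$\|P^n_{z_c(\theta)}\times T_c-\phi_\theta\times S_c\|_1\to0.$$

*Proof.* Consider the following functions of $z$:

- the remainder in the derivative of $s$, divided by the size of the increment and maximized over increments of size at most $1/n$;
- the Prokhorov distance between the laws of $U_n$ and $N$;
- for each integer $k$, the supremum over $|h|\le k$ of $\mathbb E_z[1\wedge|\text{remainder}|]$ in the likelihood expansion.

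They are universally measurable and tend to zero almost everywhere. By the theorems of Egorov and Lusin, they tend to zero uniformly on a compact $\mathcal K\subset\operatorname{int}\mathcal Z$ of measure close to $1$, on which $m$ and $J$ are continuous and positive. The map $s$ is bi-Lipschitz on $\mathcal K$. For nearby points this follows from uniform differentiability, and for the others from injectivity and compactness. So (7) applies.

Divide $\mathbb R^d$ into cubes of side $n^{-1/4}$. In each cube that meets $\mathcal K$, choose $z^*\in\mathcal K$ and take the lattice tiling by translates of $(nJ_{z^*})^{-1/2}\square_L$. Keep the tiles that lie inside that cube and meet $\mathcal K$.

The union of these tiles lies in a shrinking neighborhood of $\mathcal K$, and misses a part of $\mathcal K$ of volume $O(n^{-1/4})$. Its symmetric difference with $\mathcal K$ therefore has vanishing volume and vanishing $\mu$-measure. Also $\alpha_c/\operatorname{vol}(\mathcal C_c)=m(\bar z_c)(1+o(1))$. Continuity of $m$ on $\mathcal K$ now gives
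$$\sum_c\|\mu|_{\mathcal C_c}-\alpha_c\mathrm{Unif}(\mathcal C_c)\|_1\to0.$$
By Markov's inequality, (a) holds after discarding cells of total weight $o(1)$.

For (b), Strassen's theorem couples $X^n\sim P^n_{\bar z_c}$ with a standard Gaussian $\xi$ so that $\xi-U_n\to0$ in probability, uniformly in $c$. Let $T$ and $S$ be the two conditional laws of this coupling. Fix $\theta$ and put $h=\theta-z_c^{-1}(\bar z_c)$.

Relative to the coupling, $\phi_h\times S$ has density $Z=\exp(h\cdot\xi-|h|^2/2)$. The absolutely continuous part of $P^n_{z_c(\theta)}\times T$ has as its density the likelihood ratio $Z'$. Since $J_{\bar z_c}^{1/2}A_c\to I$, we have $Z-Z'\to0$ in probability, uniformly. The variables $Z$ are uniformly integrable, so the variational distance $2\,\mathbb E(Z-Z')_+$ tends to zero. Translating $\xi$ by $z_c^{-1}(\bar z_c)$ gives (b). ∎

### C. The Limit Under the Variational Distance Criterion

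**Lemma 2.** *Let $\mathcal K$ be regular and let $\alpha$ be the weights of Lemma 1. Under variational distance, uniformly in $M$,*
$$-CL^{-1/2}-o(1)\le\varepsilon_n(M)-G_L(\alpha,M)\le2\mu(\mathcal K^c)+CL^{-1/2}+o(1),$$
*where $C$ depends on $\mathcal K$.*

*Proof.* Let $\hat c$ be the cell containing $\hat z$, or a fixed cell if there is none. Let $T$ send $X^n$ to $(\hat c,\xi)$, with $\xi$ drawn from $T_{\hat c}$. Let $S$ apply $S_c$ to the observation $(c,x)$. For $z=z_c(\theta)$, Lemma 1(b) gives
$$\|TP_z^n-\phi_{c,\theta}\|_1+\|S\phi_{c,\theta}-P_z^n\|_1\le2P_z^n(\hat c\ne c)+o(1). \tag{14}$$
If $z\in\mathcal K$ and $\theta$ is at distance at least $\sqrt L$ from the boundary of $\square_L$, then (7) gives $P_z^n(\hat c\neq c)\le Ce^{-L/C}$. The weighted average of (14) over all cells is thus at most $CL^{-1/2}+o(1)$.

Given an array code, apply $S$ to its codewords. If it is blind, precede its encoder by $T$. If it is visible, keep its weights. This gives a code for the family, of the same size. By data processing and the triangle inequality, the error at $z_c(\theta)$ increases by at most the left side of (14).

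Exchanging $S$ and $T$ converts codes in the other direction. Errors are bounded by $2$, so Lemma 1(a) completes the proof. ∎

**Lemma 3.** *Under (A) and variational distance, $E(r)$ exists, is convex and is given by (5).*

*Proof.* Write $H_L(\tau,r)=G_L(\alpha^\tau,rL^d/\tau)$. Fix $\tau_0$ and two array codes, numbered $j=0,1$, of sizes at most $r_jL^d/\tau_0$. For small $\tau$, let $k=2\lfloor\tau_0/(2\tau)\rfloor$. For each $l\in\{1,\dots,k\}$, the cells $(c-1)k+l$ with $c\ge1$ form a copy of the array. Use code number $l\bmod2$ on that copy.

The total size is at most $\frac12(r_0+r_1)L^d/\tau$. For each $c$, the $\alpha^\tau$-weight of the cells $(c-1)k+l$ with $l$ of a given parity tends to $\alpha_c^{\tau_0}/2$. By Scheffé's lemma this convergence holds in $\ell_1$. Hence
$$\limsup_{\tau\to0}H_L\Big(\tau,\frac{r_0+r_1}2\Big)\le\frac{H_L(\tau_0,r_0)+H_L(\tau_0,r_1)}2.$$
Taking $r_0=r_1=r$ shows that $H_L(\tau,r)$ converges to $H_L(r):=\inf_\tau H_L(\tau,r)$ as $\tau\to0$. Letting $\tau_0\to0$ then shows that $H_L$ is midpoint convex. Being monotone, it is convex.

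Now let $\tau=L^dn^{-d/2}$, and sort the weights $\alpha_c$ of Lemma 1 in decreasing order. Consider the step function equal to $\alpha_c/\tau=1/\zeta_c$ on $((c-1)\tau,c\tau]$. Its nonzero values are distributed as $\sum_c\alpha_c\zeta_c\,\delta_{1/\zeta_c}$. By Lemma 1(a), this converges weakly to the distribution of $1/\zeta$ under $\zeta\,d\mu|_{\mathcal K}$.

The step functions are uniformly bounded and have bounded support. They therefore converge in $L^1$ to the decreasing rearrangement $w_{\mathcal K}$ of $1_{\mathcal K}/\zeta$. Since $w_{\mathcal K}\le w$ and $\int(w-w_{\mathcal K})=\mu(\mathcal K^c)$, we obtain $\|\alpha-\alpha^\tau\|_1\le\mu(\mathcal K^c)+o(1)$.

By Lemma 2, every limit point of $\varepsilon_n(rn^{d/2})$ is within $4\mu(\mathcal K^c)+CL^{-1/2}$ of $H_L(r)$. Let $L\to\infty$ and then $\mu(\mathcal K)\to1$. ∎

Consider the family $\phi_z$ with $z$ uniform on $[0,1]^d$. It satisfies (B) with $\zeta\equiv1$, and sufficiency of the sample mean gives
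$$\varepsilon_{L^2}(M)=g_L(M). \tag{15}$$
So under variational distance the limit in (1) exists and is convex. For any family with $\zeta\equiv V$, rescaling $\tau$ in (5) now gives $E(r)=g(r/V)$.

### D. Allocation of Codewords

**Lemma 4.** *Let $h:(0,\infty)\to[0,\infty)$ be nonincreasing and tend to $0$ at infinity. Suppose that $h$ is bounded or that $V<\infty$.*

*(a) The function $F_h$ is finite and convex, and tends to $0$ at infinity. It is positive if $h$ is.*

*(b) Suppose $h(\rho)=\liminf_Lh_L(\rho L^d)$, where each $h_L\ge0$ is nonincreasing. Put $\psi_L(s)=\min_M\{h_L(M)+sM/L^d\}$. If $x\ge0$ satisfies*
$$x+\lambda r\ge\liminf_{L\to\infty}\int_{\mathcal K}\psi_L(\lambda\zeta)\,d\mu \tag{16}$$
*for all $\lambda>0$ and all regular $\mathcal K$, then $x\ge F_h(r)$.*

*(c) Let $\gamma>0$ and $p=\gamma/(1+\gamma)$, and suppose $\|\zeta\|_p<\infty$. For the function $\rho^{-\gamma}$, the infimum (3) equals $(\|\zeta\|_p/r)^\gamma$. If $0<h(\rho)\le C\rho^{-\gamma}$, then the limit points of $(r/\|\zeta\|_p)^\gamma F_h(r)$ as $r\to\infty$ lie between the lower and upper limits of $\rho^\gamma h(\rho)$ as $\rho\to\infty$.*

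*Proof.* (a) Take $\rho=r/\zeta$ if $h$ is bounded, and $\rho=r/V$ otherwise. This proves finiteness and the limit.

Given two allocations, Lyapunov's convexity theorem provides a set carrying any prescribed fraction of each of their four integrals in (3). Using one allocation on this set and the other outside it proves convexity.

Every feasible $\rho$ has $\mu(\rho>\rho_0)\le\mu(\zeta<s)+r/(s\rho_0)$. This is at most $1/2$ for suitable $s$ and $\rho_0$, and then $F_h(r)\ge h(\rho_0)/2$.

(b) Put $\psi(s)=\inf_{\rho>0}\{h(\rho)+s\rho\}$. If minimizers $M_L$ satisfy $M_L/L^d\to\rho_0$ along a subsequence, then $\liminf h_L(M_L)\ge h(\rho)$ for every $\rho>\rho_0$. Hence $\liminf_L\psi_L\ge\psi$. Fatou's lemma turns (16) into $x+\lambda r\ge\int\psi(\lambda\zeta)\,d\mu$.

We may assume $F_h(r)>0$. Then $F_h$ has a subgradient $-\lambda<0$ at $r$, so every allocation satisfies
$$F_h(r)+\lambda r\le\int[h(\rho)+\lambda\zeta\rho]\,d\mu.$$
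Choosing $\rho(z)$ measurably among rational near-minimizers makes the right side arbitrarily close to $\int\psi(\lambda\zeta)\,d\mu$. Thus $x\ge F_h(r)$.

(c) For the upper bounds, take $\rho=r\zeta^{p-1}/\int\zeta^pd\mu$ and use dominated convergence. For the lower bounds, Hölder's inequality gives, for any feasible $\rho$ and any set $A$,
$$\int_A\rho^{-\gamma}d\mu\ge r^{-\gamma}\Big(\int_A\zeta^pd\mu\Big)^{1+\gamma}.$$
Take $A=\mathcal Z$ for the first assertion. For the second, take $A=\{\rho\ge\rho_0\}$ with $\rho_0$ large. For nearly optimal allocations, $\mu(A^c)\le\int h(\rho)\,d\mu/h(\rho_0)\to0$ as $r\to\infty$. ∎

## VI. Proofs of Direct Parts of Theorems 1 and 2

We first construct codes for the cube. We then transfer arbitrary cube codes to a general family.

### A. Direct Part for the Gaussian Cube

Let $\Omega(\rho)=2\pi(\rho/\omega_d)^{1/d}$.

**Lemma 5.** *For all $\rho>0$ and $\eta>0$,*
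$$g^{(2)}_{\mathrm b}(\rho)\le\tfrac{1+\eta}2\,\mathsf Z_d\,\rho^{-2/d}+C_\eta,\qquad g^{(i)}_{\mathrm b}(\rho)\le C\rho^{-2i/d}. \tag{17}$$
*As $\rho\to\infty$,*
$$\log g^{(i)}_{\mathrm v}(\rho)\le-\big(\tfrac i2-o(1)\big)\Omega(\Delta_d\rho)^2, \tag{18}$$
*and, if $d=1$, then $g^{(1)}_{\mathrm b}(\rho)\le(\tfrac12\phi(1)+o(1))\rho^{-2}$.*

*Proof.* Let $\Gamma$ be an optimal quantizer of $\square_L$ with $\rho L^d$ points. Store the point $a\in\Gamma$ nearest to $X$ and decode it as $\phi_a$. By convexity the relative entropy is at most $\frac12\mathbb E|a-\theta|^2$. Since $|a-\theta|\le\operatorname{dist}(\theta,\Gamma)+2|X-\theta|$, the first bound in (17) follows. The second bound follows for $\rho\le2$.

The remaining codes are defined on all of $\mathbb R^d$ and indexed by a lattice of density $\rho$. To obtain a cube code, keep the indices within distance $\sqrt L$ of $\square_L$ and replace the others by a kept one. There are $(\rho+o(1))L^d$ kept indices. A replacement has probability exponentially small in $L$, and each kept codeword has relative entropy $O(L^2)$ from $\phi_\theta$. So the error increases by $o(1)$, using (8) and (9) for relative entropy. The error of the lattice code therefore bounds $g(\rho')$ for every $\rho'>\rho$.

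*Blind code.* Let $t=\rho^{-1/d}\le1$. Round $X$ to the nearest $a\in t\mathbb Z^d$, and decode it as
$$q_a(x)=t^{-d}\prod_j(1-|x_j-a_j|/t)_+.$$
The reconstruction is the multilinear interpolant of the cell averages of $\phi_\theta$. It can be written as $\hat p_\theta(x)=\mathbb E\phi_\theta(x+W_x)$, where $\mathbb EW_x=0$ and $|W_x|\le Ct$. Taylor's formula gives
$$|\hat p_\theta(x)/\phi_\theta(x)-1|\le Ct^2e^{C|x-\theta|}.$$
The variational distance is thus $O(t^2)$. The relative entropy is at most the $\chi^2$-divergence, which is $O(t^4)$.

If $d=1$ and $u=x\bmod t$, then $\mathbb EW_x^2=t^2/12+u(t-u)$. Its average over a period is $t^2/4$. The variational distance is therefore asymptotic to $\frac18t^2\|\phi''\|_1=\frac12\phi(1)t^2$.

*Visible code.* Choose a lattice $\Lambda$ of density $\rho$ whose dual $\Lambda^*=\{k:k\cdot a\in2\pi\mathbb Z\text{ for all }a\in\Lambda\}$ has packing density $\Delta_d$. The shortest nonzero vector of $\Lambda^*$ then has length $2\Omega$, where $\Omega=\Omega(\Delta_d\rho)$.

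Let $\mathcal N_s$ be the centered Gaussian density with covariance $sI$. Take $q_a(x)=\mathcal N_{1/2}(x-a)$ and weights proportional to $\mathcal N_{1/2}(a-\theta)$. Then
$$\frac{\hat p_\theta(x)}{\phi_\theta(x)}=\frac{\sum_a\mathcal N_{1/4}(a-\frac{x+\theta}2)}{\sum_a\mathcal N_{1/2}(a-\theta)}.$$
By Poisson summation, uniformly in $x$,
$$\Big|\rho^{-1}\sum_a\mathcal N_s(a-x)-1\Big|\le\sum_{k\in\Lambda^*\setminus0}e^{-s|k|^2/2}=O(e^{-2s\Omega^2}).$$
So the ratio is $1+O(e^{-\Omega^2/2})$ uniformly. The variational distance is $O(e^{-\Omega^2/2})$ and the $\chi^2$-divergence is $O(e^{-\Omega^2})$. This proves (18). ∎

Since $g_{\mathrm v}\le g_{\mathrm b}$, Lemma 4 applies to $h=g$ in all four cases.

### B. Direct Part for the General Case

**Lemma 6.** *Under the assumptions of Theorem 1, $\limsup_n\varepsilon_n(rn^{d/2})\le F_g(r)$.*

*Proof.* Since $F_g$ is continuous, it suffices to prove the bound $F_g(r')$ for each $r'<r$. Fix $r'<r''<r$ and $\eta>0$.

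Take a nearly optimal allocation for $r'$ and restrict it to a regular set on which it is bounded. Round it up to finitely many values $\rho_j$, and shrink the level sets to compact sets $\mathcal K_j$. With $\mathcal K=\bigcup_j\mathcal K_j$, we can arrange that
$$\mu(\mathcal K^c)<\eta,\qquad\sum_j\rho_j\int_{\mathcal K_j}\zeta\,d\mu<r'',\qquad\sum_j\mu(\mathcal K_j)g(\rho_j)\le F_g(r')+\eta. \tag{19}$$
The sets $\mathcal K_j$ are at positive distance from each other. Give each cell of side $L$ that meets $\mathcal K_j$ at most $\rho_jL^d$ codewords. By Lemma 1(a), this uses at most $r''n^{d/2}$ codewords for large $n$.

Under variational distance, use a nearly optimal cube code in each cell and apply Lemma 2. The error is at most
$$\sum_j\mu(\mathcal K_j)g_L(\rho_jL^d)+2\eta+CL^{-1/2}+o(1).$$
The limit in (1) exists in this case, so letting $L\to\infty$ and $\eta\to0$ proves the lemma.

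Now consider relative entropy. Let $\Gamma$ be a maximal $\ell/\sqrt n$-separated subset of $\mathcal Z$. Choose $\ell\ge1$, independently of $\eta$, so that $\#\Gamma\le(r-r'')n^{d/2}$ for large $n$. This set defines the backup code. We carry out Steps 1 and 2 separately for each $\mathcal K_j$, with its own side length $L=L_j$ and with $\rho=\rho_j$.

*Step 1: truncating the cube code.* For arbitrarily large $L$ there is a cube code $(u_y,q_y)$ of size at most $\rho L^d$ and error at most $g(\rho)+\eta$. Write $\hat p_\theta$ for its reconstruction. Every codeword used with positive probability has a density, so we may assume that all do. Let
$$H=\{x\in\square_L:q_y(x)\le L\text{ for all }y\},\qquad q'_y=q_y1_H.$$
Each set $\{q_y>L\}$ has volume at most $1/L$. The marginal density of $X$ in the cube problem is at most $L^{-d}$. Hence $\Pr(X\notin H)\le(C+\rho)/L$. Applying (11) to the joint laws of parameter and output gives
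$$L^{-d}\int_{\square_L}\sum_yu_y(\theta)(1-|q'_y|)\,d\theta=O(1/\log L). \tag{20}$$

*Step 2: the codewords.* Let $1/\sigma$ be an integer and let $\Theta=\sigma\mathbb Z^d\cap\square_L$. Let $\mathcal G_c\subset\mathcal X^n\times\mathbb R^d$ be the set on which the densities satisfy
$$\phi_{\theta'}\times S_c\le e^\sigma\,P^n_{z_c(\theta')}\times T_c\qquad\text{for all }\theta'\in\Theta. \tag{21}$$
By Lemma 1(b), the inequality for a given $\theta'$ fails on a set of $(\phi_{\theta'}\times S_c)$-measure $o(1)$. Since $1_{\square_L}\le C_L\phi_{\theta'}$, the complement of $\mathcal G_c$ has $(1_{\square_L}\times S_c)$-measure $o(1)$.

Let $Q'_{c,y}$ be the $\mathcal X^n$-marginal of $1_{\mathcal G_c}(q'_y\times S_c)$. Then $|Q'_{c,y}|=|q'_y|-o(1)$. The codeword $Q_{c,y}$ is the normalization of $Q'_{c,y}$, and is omitted if the mass is zero.

We need two estimates. First, if $z=z_c(\theta)$, $t_y\ge0$ and $\sum_yt_y\le1$, then uniformly
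$$D\Big(\sum_yt_yQ'_{c,y}\Big\|P_z^n\Big)\le D\Big(\sum_yt_yq'_y\Big\|\phi_\theta\Big)+C_LB(z)\sigma+o(1). \tag{22}$$
To prove this, let $q=\sum_yt_yq'_y\le L1_{\square_L}$ and $\mathbb Q=1_{\mathcal G_c}(q\times S_c)$. Let $\theta'\in\Theta$ be nearest to $\theta$, and put $z'=z_c(\theta')$. By (21), the density of $\mathbb Q$ with respect to $P^n_{z'}\times T_c$ is at most $e^\sigma q/\phi_{\theta'}\le C_L$, where $C_L$ does not depend on $\sigma$. Therefore
$$D(\mathbb Q\|P_z^n\times T_c)\le\int\log\frac q{\phi_{\theta'}}\,d\mathbb Q+\sigma+C_L\int\log_+\frac{dP^n_{z'}}{dP^n_z}\,dP^n_{z'}.$$
The function $q\log(q/\phi_{\theta'})$ is bounded and supported on $\square_L$. So the first integral is $D(q\|\phi_{\theta'})+o(1)$, which is at most $D(q\|\phi_\theta)+C_L\sigma+o(1)$. By (2), $D(P^n_{z'}\|P^n_z)\le CB(z)\sigma^2$, so (10) bounds the last integral by $CB(z)\sigma$. Taking marginals proves (22).

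Second, for every $z\in\mathcal Z$,
$$|Q'_{c,y}|\,D(Q_{c,y}\|P^n_z)\le CL^{d+3}B(z)\big(1+n\operatorname{dist}(z,\mathcal C_c)^2\big). \tag{23}$$
Indeed, $q'_y\le CL\sum_{\theta'}\phi_{\theta'}$, where $\theta'$ runs over the integer points of $\square_L$. Let $\bar P$ be the average of the corresponding laws $P^n_{z_c(\theta')}$. Then (21) gives $Q'_{c,y}\le A\bar P$ with $A=CL^{d+1}$. By (10),
$$D(Q'_{c,y}\|P_z^n)\le\log A+A\big(2D(\bar P\|P_z^n)+1\big).$$
Convexity and (2) give $D(\bar P\|P_z^n)\le CB(z)(L^2+n\operatorname{dist}(z,\mathcal C_c)^2)$. Normalization adds $-|Q'_{c,y}|\log|Q'_{c,y}|\le1$. This proves (23).

*Step 3: the encoder.* Call $z_c([\sqrt L,L-\sqrt L]^d)$ the core of cell $c$. If $\hat z$ lies in the core of $c$, the blind encoder applies $T_c$ and then the cube encoder, and proposes the resulting pair $(c,y)$. If $z=z_c(\theta)$, the visible encoder proposes $(c,y)$ with probability $u_y(\theta)$. A proposal is accepted with probability $|Q'_{c,y}|$. If there is no accepted proposal, the backup code is used.

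*Step 4: the error.* Let $z=z_c(\theta)$, and let $t_y$ be the probability of proposing $(c,y)$. Lemma 1(b) gives $t_y\le u_y(\theta)+o(1)$. Cell $c$ contributes $\sum_yt_yQ'_{c,y}$ to the reconstruction. The remaining mass is
$$\beta(z)\le P^n_z(\hat z\notin\text{core of }c)+\sum_yu_y(\theta)(1-|q'_y|)+o(1).$$
By (7), the first term is at most $Ce^{-L/C}$ unless $\theta$ is within $2\sqrt L$ of the boundary. With (20) and Lemma 1(a), the integral of $\beta$ over the cells of $\mathcal K_j$ is therefore $O(1/\log L_j)+o(1)$. Outside the cells, put $\beta=1$. We now apply (9) and bound three contributions.

*The cell containing $z$.* The function $D(\sum_yt_yq'_y\|\phi_\theta)$ is bounded by $C_L$ and uniformly continuous in $(t,\theta)$. Replace $t_y$ by $\min\{t_y,u_y(\theta)\}$ and use (8). This bounds the function by
$$\min\{D(\hat p_\theta\|\phi_\theta),C_L\}+\sqrt{\beta(z)}+o(1).$$
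By Lemma 1(a), the integral of the first term over the cells of $\mathcal K_j$ is at most $\mu(\mathcal K_j)(g(\rho_j)+\eta)+o(1)$. Then (22) bounds this contribution.

*Other cells.* For any $z\in\mathcal Z$, a cell of side $L_j$ that does not contain $z$ is proposed only if $\sqrt n|\hat z-z|\ge\sqrt{L_j}/C$. Its distance from $z$ is then at most $|\hat z-z|$. By (7) and (23), such cells contribute at most $CB(z)\sum_jL_j^{d+3}e^{-L_j/C}$.

*The backup code.* By (12), it contributes at most $C_1\ell^2B(z)\sqrt{\beta(z)}$.

Integrating and using (13) and (19), we obtain
$$\limsup_n\varepsilon_n(rn^{d/2})\le F_g(r')+2\eta+C_1\ell^2\int_{\mathcal K^c}B\,d\mu+\sum_j\big(\epsilon_j(L_j)+C_{L_j}\sigma\big),$$
where $\epsilon_j(L)\to0$ as $L\to\infty$. Let $\sigma\to0$, then $L_j\to\infty$, and then $\eta\to0$. ∎

## VII. Proofs of Converse Parts of Theorems 1 and 2

Under each criterion we assign every codeword to at most one cell and apply Lemma 4(b). We then bound the error of cube codes from below.

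### A. Converse Under the Relative Entropy Criterion

**Lemma 7.** *Under (B) and relative entropy, $\liminf_n\varepsilon_n(rn^{d/2})\ge F_g(r)$.*

*Proof.* Fix a regular set $\mathcal K$. Let $b=\lceil\sqrt L\rceil$ and use cells of side $L'=L+2b$. In this proof the core of cell $c$ is $\mathcal D_c=z_c([b,b+L)^d)$. We shift coordinates so that it corresponds to $\square_L$. A *core code* is a code for the family with prior $\mu(\cdot\mid\mathcal D_c)$.

*Step 1: for fixed $M$, every core code of size $M$ has error at least $g_L(M)-o(1)$, uniformly in $c$.*

Take any sequence of such codes with bounded errors. Write $u^n_y(\theta)$ for the weights, $\pi_n$ for the prior of $\theta$, and $q_y^n=T_cQ_y$. Define
$$\Pi_n=\pi_n(d\theta)\sum_yu_y^n(\theta)\,q_y^n(dx),\qquad\Xi_n=\pi_n(d\theta)\,(T_cP^n_{z_c(\theta)})(dx).$$
By data processing, $D(\Pi_n\|\Xi_n)$ is at most the error of the code. By Lemma 1, $\Xi_n$ converges in variational distance to the joint law $\Xi$ of $(\theta,X)$ in the cube problem. By (11), the sequence $\Pi_n$ is tight.

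Pass to a subsequence on which $u^n_y\to u_y$ weak-star in $L^\infty(\square_L)$ and $q_y^n\to q_y$ vaguely. Then $\Pi_n$ converges vaguely, and hence weakly, to $\Pi=L^{-d}d\theta\sum_yu_y(\theta)q_y(dx)$. Since $\Pi$ has mass one, $q_y$ is a probability measure unless $u_y=0$ almost everywhere. So the limit is a cube code.

If the codes are blind, composing their encoders with $S_c$ gives $u_y^n(\theta)=\int f^n_y\phi_\theta+o(1)$ for encoders $f^n$ on $\mathbb R^d$. Taking weak-star limits of the $f_y^n$ shows that the limit code is blind. In both settings, lower semicontinuity gives $g_L(M)\le D(\Pi\|\Xi)\le\liminf D(\Pi_n\|\Xi_n)$.

*Step 2: splitting a code.* Take codes of size at most $rn^{d/2}$ whose errors tend, along a subsequence, to $x=\liminf_n\varepsilon_n(rn^{d/2})$. This number is finite by Lemma 6. Put $D_z=D(\hat P_z\|P^n_z)$.

Assign codeword $y$ to cell $c$ if $Q_y(\hat z\in\mathcal C_c)>1/2$. If $M_c$ codewords are assigned to $c$, then $\sum_cM_c\le rn^{d/2}$. For $z\in\mathcal D_c$, let $\beta(z)$ be the total weight of the codewords not assigned to $c$. By (7), $P^n_z(\hat z\notin\mathcal C_c)\le e^{-L/C}$ for large $L$. Hence (11) gives
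$$\beta(z)\le2\hat P_z(\hat z\notin\mathcal C_c)\le C(D_z+1)/L. \tag{24}$$

Fix $1\le\ell\le L$. Form a core code by keeping the assigned codewords and using a backup code whenever another codeword is chosen. The backup set is the image of a grid of spacing $\ell$ in the core, and has at most $(2L/\ell)^d$ points. This construction preserves blindness. By (8), (9) and (12), the error at $z$ is at most $D_z+C\ell^2B(z)\sqrt{\beta(z)}$.

*Step 3: summing over cells.* Let $\epsilon_c$ be the error of this core code. Fix $\lambda>0$, and define $\psi_L$ from $g_L$ as in Lemma 4. The numbers $\lambda\zeta_c$ lie in a compact subset of $(0,\infty)$, on which the concave function $\psi_L$ is continuous and bounded. Uniformly in $c$,
$$\epsilon_c+\lambda\zeta_c\big(M_cL^{-d}+(2/\ell)^d\big)\ge\psi_L(\lambda\zeta_c)-o(1).$$
This is trivial when $M_c$ is large, and Step 1 covers the finitely many other sizes.

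Multiply by $\mu(\mathcal D_c)=(1+o(1))L^dn^{-d/2}/\zeta_c$ and sum over $c$. Letting $n\to\infty$ gives
$$x+C\ell^2\limsup_n\int_{\bigcup_c\mathcal D_c}B\sqrt\beta\,d\mu+\lambda r+\lambda(2/\ell)^dV\ \ge\ (L/L')^d\int_{\mathcal K}\psi_L(\lambda\zeta)\,d\mu.$$
By (13) and (24), the second term vanishes as $L\to\infty$. Then let $\ell\to\infty$. This yields (16), and Lemma 4(b) completes the proof. ∎

### B. Converse Under the Variational Distance Criterion

In an array code, assign a codeword to cell $c$ if it gives that cell mass more than $1/2$. Let $\tilde g_L(M)$ be the infimum of the error on one cell, over array codes that assign at most $M$ codewords to it. Put $\tilde g(\rho)=\liminf_L\tilde g_L(\rho L^d)$.

**Lemma 8.** *Under (A) and variational distance, $g/3\le\tilde g\le g$ and $E\ge F_{\tilde g}$. Moreover, $E(r)\to2$ as $r\to0$.*

*Proof.* Clearly $\tilde g\le g$. Suppose that at $(c,\theta)$ the codewords not assigned to $c$ have total weight $\beta$. The reconstruction then puts mass at least $\beta/2$ outside the cell, so its error is at least $\beta$. Replacing these codewords by an assigned one changes the error by at most $2\beta$. Erasing the cell label then gives a cube code with at most three times the original error. If no codeword is assigned, the error is at least $1$. So $\tilde g_L\ge g_L/3$.

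With the weights of Lemma 1, an array code of size at most $rn^{d/2}$ that assigns $M_c$ codewords to cell $c$ satisfies
$$\text{error}+\lambda r\ge\sum_c\alpha_c\big(\tilde g_L(M_c)+\lambda\zeta_cM_cL^{-d}\big)\ge\sum_c\alpha_c\psi_L(\lambda\zeta_c),$$
where $\psi_L$ is defined from $\tilde g_L$. Lemmas 1(a), 2 and 4(b) give $E\ge F_{\tilde g}$.

For the last assertion, let $A_{c,\theta}=\{c\}\times\{x:|x-\theta|\le s\}$. The reconstruction $\hat p_{c,\theta}$ of any array code satisfies
$$1-\tfrac12\|\hat p_{c,\theta}-\phi_{c,\theta}\|_1\le\Pr(|N|>s)+\min\Big\{1,\sum_yQ_y(A_{c,\theta})\Big\}.$$
Also $\sum_c\int Q_y(A_{c,\theta})\,d\theta\le\omega_ds^d$ for each $y$. Split $\alpha^\tau_c$ as $\min\{\alpha^\tau_c,t\tau\}+(\alpha^\tau_c-t\tau)_+$ and use (5). This gives
$$1-\tfrac12E(r)\le\Pr(|N|>s)+tr\omega_ds^d+\int(w-t)_+.$$
Let $r\to0$, and then $s,t\to\infty$. ∎

### C. Converse for the Gaussian Cube

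**Lemma 9.** *In all four cases $g$ is positive. For all $\rho>0$ and $0<\eta<1$,*
$$g^{(2)}_{\mathrm v}(\rho)\ge\tfrac{1-\eta}2\,\mathsf Z_d\,\rho^{-2/d}-C_\eta,\qquad g^{(i)}_{\mathrm b}(\rho)\ge C^{-1}\min\{1,\rho^{-2i/d}\}. \tag{25}$$
*As $\rho\to\infty$,*
$$\log g^{(i)}_{\mathrm v}(\rho)\ge-\big(\tfrac i2+o(1)\big)\Omega(\rho)^2, \tag{26}$$
*and, if $d=1$, then $\tilde g_{\mathrm b}(\rho)\ge(\tfrac12\phi(1)-o(1))\rho^{-2}$.*

*Proof.* The Donsker–Varadhan inequality gives
$$D(\hat p_\theta\|\phi_\theta)\ge\frac{1-\eta}2\int|x-\theta|^2\,\hat p_\theta(dx)-\frac d2\log\frac1\eta.$$
The integral is at least the squared distance from $\theta$ to the set of means of the codewords. This proves the first bound in (25). Pinsker's and Jensen's inequalities give $g^{(2)}\ge\frac12(g^{(1)})^2$, so it remains to treat variational distance. Consider a code of size $M\le\rho L^d$ with error at most $\epsilon$, where $\epsilon>0$.

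*Visible codes.* Fix $0<\eta<1/2$ and put $\Omega=\Omega(\rho/(1-2\eta))$. Consider the functions $\chi_k(\theta)=\exp(\sqrt{-1}\,k\cdot\theta)$ with $k\in\frac{2\pi}L\mathbb Z^d$ and $|k|\le\Omega$. They are orthonormal for the uniform law on $\square_L$. Their number $n_L$ is asymptotic to $\rho L^d/(1-2\eta)$.

We have $\int\chi_k\,d\phi_\theta=e^{-|k|^2/2}\chi_k(\theta)$, while $\int\chi_k\,d\hat p_\theta$ is a linear combination of the weights $u_y(\theta)$. The set $\Theta=\{\theta:\|\hat p_\theta-\phi_\theta\|_1\le\epsilon/\eta\}$ has probability at least $1-\eta$. Hence each $\chi_k1_\Theta$ is within $L^2$ distance $e^{\Omega^2/2}\epsilon/\eta$ of the span of the $M$ functions $u_y1_\Theta$.

By Bessel's inequality, the squared norms of the projections onto this span sum to at most $M$. So
$$n_L\,e^{\Omega^2}\epsilon^2/\eta^2\ge n_L(1-\eta)-M.$$
Letting $L\to\infty$ gives $g_{\mathrm v}^{(1)}(\rho)\ge\eta^{3/2}e^{-\Omega^2/2}$. This proves (26) and positivity.

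*Blind codes.* Let $Y$ be the stored index, let $X'$ be drawn from its codeword, and put $W=X-X'$. Given $Y$, the variables $X$ and $X'$ are independent.

The law of $(\theta,X)$ is within $O(1/L)$, in variational distance, of the law under which $X$ is uniform on $\square_L$ and $\theta=X+N$ with $N$ independent. We work under the latter law. For every function $H$ with $|H|\le1$,
$$|\mathbb EH(X',\theta)-\mathbb EH(X,\theta)|\le\epsilon+O(1/L). \tag{27}$$
The choice $H=e^{-|x-\theta|^2/2}$ gives $\mathbb E[1-e^{-|W|^2/4}]\le2^{d/2}\epsilon+O(1/L)$. By conditional independence, there are points $b_y$ such that the same bound holds with $X-b_Y$ in place of $W$. If $\rho\omega_ds^d=1/2$, then $\Pr(|X-b_Y|>s)\ge1/2$. Hence
$$g_{\mathrm b}^{(1)}(\rho)\ge2^{-d/2-1}(1-e^{-s^2/4}),$$
which proves the second bound in (25).

*The constant for $d=1$.* Put $t=1/\rho$. Consider one cell of a blind array code, with at most $L/t$ assigned codewords and error $\epsilon$. We may assume $\epsilon\le t^2$, and we take $L$ so large that the $O(1/L)$ terms are at most $t^3$. Represent all outputs in other cells by $X'=\infty$. Then (27) still holds.

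First take $H=1$ on $\{|x-\theta|<1\}$ and $H=-1$ elsewhere. This gives
$$\mathbb E\Psi(W)\le\epsilon+t^3,\qquad\Psi(u)=2\Pr(|N|<1)-2\Pr(|N+u|<1). \tag{28}$$
The function $\Psi$ increases with $|u|$, and $\Psi(u)\sim2\phi(1)u^2$ at zero. In particular, $\mathbb E[W^2\wedge1]\le Ct^2$.

Next take $H=h(x)$ and $H=h(x)\sin(\theta-x)$, where $|h|\le1$ and both are set to zero at $\infty$. This gives
$$|\mathbb Eh(X')-\mathbb Eh(X)|+|\mathbb E[h(X')\sin W]|\le Ct^2. \tag{29}$$

As above, choose $b_y$ with $\mathbb E[(X-b_Y)^2\wedge1]\le Ct^2$. The triangle inequality gives a bound of the same form for $X'$. Fix large numbers $s$ and $k$, and let $t\le1/s$. Let $\mathcal A$ be the event that $Y$ is assigned to the cell and that both $X$ and $X'$ are within $st$ of $b_Y$. By the proof of Lemma 8, unassigned codewords have probability at most $2t^2$. Hence $\Pr(\mathcal A^c)\le C/s^2$.

Given $Y$ and $\mathcal A$, the variables $X$ and $X'$ remain independent. Put $a_y=\mathbb E[X\mid Y=y,\mathcal A]$, and let $\Gamma$ be the union of these points with $kt\mathbb Z$. For real $x$, let $x_-\le x<x_+$ be its neighbors in $\Gamma$. Put
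$$h_0(x)=(x-x_-)(x_+-x),\qquad h_1(x)=x_++x_--2x.$$
No $a_y$ lies strictly between $x_-$ and $x_+$. So $(a_y-x_-)(a_y-x_+)\ge0$, which is equivalent to $(a_y-x)^2\ge h_0(x)+(a_y-x)h_1(x)$. Conditional independence now gives
$$\begin{aligned}\mathbb E[W^2;\mathcal A]&=\mathbb E[(X-a_Y)^2;\mathcal A]+\mathbb E[(a_Y-X')^2;\mathcal A]\\&\ge\mathbb E[\operatorname{dist}(X,\Gamma)^2+h_0(X');\mathcal A]+\mathbb E[Wh_1(X');\mathcal A].\end{aligned} \tag{30}$$

We have $|h_1|\le kt$, and $|W-\sin W|\le(2st)^3$ on $\mathcal A$. Cauchy–Schwarz gives $\mathbb E[|W|\wedge1;\mathcal A^c]\le Ct/s$. By (29), the last term in (30) therefore has absolute value at most $Ckt^2(t+s^{-1}+s^3t^2)$. In the other term, removing $\mathcal A$ and replacing $X'$ by $X$ costs at most $Ck^2t^2(s^{-2}+t^2)$.

A gap of $\Gamma$ of length $l$ contributes $l^3/12+l^3/6=l^3/4$ to the integral of $\operatorname{dist}(\cdot,\Gamma)^2+h_0$. The gaps inside $[0,L]$ number at most $(1+1/k)L/t$ and have total length at least $L-kt$. By convexity,
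$$\mathbb E[\operatorname{dist}(X,\Gamma)^2+h_0(X)]\ge\frac{t^2(1-kt/L)^3}{4(1+1/k)^2}.$$
Insert these bounds in (28), noting that $|W|\le2st$ on $\mathcal A$. Let $L\to\infty$, $t\to0$, $s\to\infty$ and $k\to\infty$, in that order. We obtain $\liminf\rho^2\tilde g_{\mathrm b}(\rho)\ge\phi(1)/2$. ∎

### D. Completion of the Proofs

*Proof of Theorem 1.* Under variational distance, part (a) follows from Lemmas 3, 6 and 8 and the remark after (15).

Under relative entropy, Lemmas 6 and 7 give (4). Applying this to the Gaussian family in (15) shows that the limit in (1) exists and is convex. If $\zeta\equiv V$, Jensen's inequality then gives $F_g(r)=g(r/V)$.

In all cases $E$ is convex, positive and tends to $0$ at infinity, by Lemmas 3, 4(a) and 9. It is therefore continuous and strictly decreasing. Under variational distance, $E(0+)=2$ by Lemma 8. Under relative entropy, (17), (25) and Lemma 4(c) give
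$$E(r)\sim\tfrac12\mathsf Z_d\big(\|\zeta\|_{2/(d+2)}/r\big)^{2/d}\qquad\text{as }r\to0, \tag{31}$$
so $E(0+)=\infty$.

If $r<\kappa(\delta)<r'$, then $\varepsilon_n(r'n^{d/2})<\delta<\varepsilon_n(rn^{d/2})$ for large $n$. This proves (6). Part (c) follows from parts (a) and (b) and the monotonicity of $\varepsilon_n$. ∎

*Proof of Theorem 2.* For (a), a constant allocation gives $F_g(r)\le g(r/V)$. Conversely, let $\rho_0=(1+\eta)r/V$. Every feasible allocation satisfies $\int_{\rho\le\rho_0}\zeta\,d\mu\ge\eta V/(1+\eta)$. Since $\zeta$ is integrable, $\mu(\rho\le\rho_0)\ge c_\eta$ for some $c_\eta>0$ independent of $r$. Thus
$$\tfrac13c_\eta\,g\big((1+\eta)r/V\big)\le E(r)\le g(r/V).$$
Apply (18) and (26), invert, and use $\omega_d=\pi^{d/2}/\Gamma(1+d/2)$.

For (b), apply Lemma 4(c) with $\gamma=2i/d$ to the bounds (17) and (25). When $d=i=1$, use $F_{\tilde g}\le E\le F_g$. By Lemmas 5, 8 and 9, both $\rho^2g(\rho)$ and $\rho^2\tilde g(\rho)$ tend to $\phi(1)/2=(8\pi e)^{-1/2}$. So $E(r)\sim(8\pi e)^{-1/2}\|\zeta\|_{2/3}^2\,r^{-2}$, which gives the stated constant.

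Part (c) follows by inverting (31). ∎

## VIII. Discussion and Future Research Directions

The rate $d/2$ does not require an exponential family, and the second-order term is a constant for every fixed nontrivial error. When $V<\infty$ and $\delta\to0$, this constant is $\frac d2\log\log\frac1\delta+O(1)$ for visible codes. For blind codes it is $\frac d2\log\frac1\delta+O(1)$ under variational distance and $\frac d4\log\frac1\delta+O(1)$ under relative entropy.

Three questions remain open.

1. Under variational distance the exact limit is (5), but we have proved that it equals the simpler expression $F_g$ only for the Jeffreys prior. In general a codeword can be shared between regions of different prior weight, and we do not know whether this ever helps.
2. The exact small-error constants are not determined for $d\ge2$, nor for blind codes under relative entropy when $d=1$. For visible codes, the question is whether the packing factor $1/\Delta_d$ is necessary.
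3. Our limits take $n\to\infty$ before $\delta\to0$. Errors that decrease at a prescribed rate in $n$ would require a quantitative form of Lemma 1.
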